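# Global solutions of the Vlasov–Navier–Stokes system in the Koch–Tataru class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Vlasov–Navier–Stokes system in $\mathbb R^3$ is globally well posed when the initial velocity is small in $BMO^{-1}$ and the particles have small kinetic energy. No integrability of the velocity is assumed, and the mass and density of the particles may be large. For velocities small in $\dot H^{1/2}$, $L^3$ or $\dot B^{-1+3/q}_{q,\infty}$, we also remove the pointwise decay assumption on the distribution function without strengthening the other assumptions. This answers two questions of Danchin. For integrable data we improve the rate of convergence to the monokinetic state from $t^{-5/4}$ to $t^{-5/2}$, and the rate of convergence of the density from $t^{-1/4}$ to $t^{-1/2}$. Both new rates are sharp.

## 1. Introduction and results

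We consider, for $x,v\in\mathbb R^3$,
$$
\begin{cases}\partial_tf+v\cdot\nabla_xf+\operatorname{div}_v((u-v)f)=0,\\
\partial_tu+u\cdot\nabla u-\Delta u+\nabla P=F:=\int(v-u)f\,dv,\qquad \operatorname{div}u=0,\end{cases}\tag{VNS}
$$
with data $f_0\ge0$ and $\operatorname{div}u_0=0$. We write $\|\cdot\|_r$ for the $L^r$ norm, $\langle v\rangle=(1+|v|^2)^{1/2}$, $\rho=\int f\,dv$, $N_m(f_0)=\|\langle v\rangle^mf_0\|_\infty$, and
$$
k^2=\iint|v-u|^2f,\qquad E_0=\tfrac12\|u\|_2^2+\tfrac12\iint|v|^2f,\qquad E_1=\|\nabla u\|_2^2+k^2 .
$$
The distance $W_1$ is defined by duality with bounded $1$-Lipschitz functions.

### 1.1. Known results

Following work on the torus by Han-Kwan, Moussa and Moyano [HMM], Han-Kwan [HK] described the large-time behaviour of small solutions in $\mathbb R^3$. Danchin [D1] considered distributions with small kinetic energy such that
$$
f_0\in L^1\cap L^\infty,\qquad |v|^2f_0\in L^1_vL^\infty_x.\tag{1.1}
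$$
He proved global well-posedness for $u_0\in L^1$ small in $H^1$. He also treated $u_0\in L^1$ small in $H^{1/2}$, provided $N_m(f_0)<\infty$ for some $m>5$. His solutions satisfy
$$
E_0\lesssim t^{-3/2},\quad E_1\lesssim t^{-5/2},\quad W_1(f,\rho\otimes\delta_{v=u})\lesssim t^{-5/4},\quad W_1(\rho(t),\rho_\infty)\lesssim t^{-1/4}.\tag{1.2}
$$
He notes that $L^1$ can be relaxed to $\dot B^{-\sigma}_{2,\infty}$ with $\sigma>1$. The smallness threshold depends on this low-frequency norm. He asks two questions.

* **Q1.** Can one dispense with all additional integrability of $u_0$, as in the Fujita–Kato theorem?
* **Q2.** At critical regularity, is (1.1) enough, without $N_m(f_0)<\infty$?

The strongest later global result that I know for large densities is due to Han-Kwan, Miot, Moussa and Moyano [HMMM2]. They treat $u_0$ small in $\dot B^{-1+3/q}_{q,\infty}$, $3<q<\infty$, and obtain uniqueness among all Leray solutions. They require $u_0\in H^s\cap\dot B^{-3/2}_{2,\infty}$ with $s>0$, small total energy, a finite sixth moment, and $N_m(f_0)<\infty$ with $m>5$.

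Lemarié [Le] constructs global multiphase solutions for $u_0$ small in $\dot B^{1/2}_{2,1}$, with phase densities small in $\dot B^{3/2}_{2,1}$. See also [BEH] for the multiphase formulation. For the monokinetic model with large density, Danchin [D2] assumes $u_0\in L^{3/2}\cap\dot B^{1/2}_{2,1}$.

The global results above rest on the bound $\int_1^\infty\|\nabla u\|_\infty dt<\infty$. For general data in $\dot H^{1/2}$ this fails already for the heat equation.

### 1.2. New results

Let $\mathbb P$ be the Leray projector, and set
$$
B(u,w)(t)=\int_0^te^{(t-s)\Delta}\mathbb P\operatorname{div}(u\otimes w)\,ds,\qquad DF(t)=\int_0^te^{(t-s)\Delta}\mathbb PF\,ds,
$$
$$
\|u\|_{\mathcal X_T}=\sup_{0<t\le T}\sqrt t\,\|u(t)\|_\infty+\sup_{x,\ \tau>0}\Big(\tau^{-3/2}\int_0^{\min(\tau,T)}\!\!\int_{|y-x|<\sqrt\tau}|u|^2\,dy\,dt\Big)^{1/2}.
$$
Koch and Tataru [KT] proved that, with absolute constants,
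$$
\|e^{t\Delta}u_0\|_{\mathcal X_\infty}\le C\|u_0\|_{BMO^{-1}},\qquad \|B(u,w)\|_{\mathcal X_T}\le C_*\|u\|_{\mathcal X_T}\|w\|_{\mathcal X_T}.\tag{1.3}
$$

Fix $3<q<p\le\infty$ and an arbitrary $\Lambda>0$. We assume one of the following.

**(H1)** $u_0\in E:=BMO^{-1}$ and, with $\square_n=\mathbb R^3_x\times(n+[0,1)^3)$,
$$\|f_0\|_1+\sum_{n\in\mathbb Z^3}\langle n\rangle\|f_0\|_{L^p(\square_n)}\le\Lambda .$$

**(H2)** $u_0\in E:=\dot B^{-1+3/q}_{q,\infty}$, $p=\infty$, and
$$\|f_0\|_1+\|f_0\|_\infty+\|\langle v\rangle f_0\|_{L^1_vL^\infty_x}\le\Lambda .$$

The sum in (H1) is finite with $p=\infty$ if $N_m(f_0)<\infty$ for some $m>4$. By Hölder's inequality, it is finite for $3<p<(m+3)/4$ if $f_0\in L^\infty$ and $\langle v\rangle^mf_0\in L^1$ with $m>9$. The condition on $f_0$ in (H2) follows from (1.1). Recall that $\dot H^{1/2}\subset L^3\subset\dot B^{-1+3/q}_{q,\infty}\subset BMO^{-1}$.

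Put $d\mu=f_0\,dx\,dv$. A *solution on $[0,T]$* is a pair $(f,u)$ with the following properties.

* The field $u\in\mathcal X_T$ is Borel and continuous in $x$.
* $f(t)$ is the image of $\mu$ under a measurable family of characteristics
$$\dot X=V,\qquad \dot V=u(t,X)-V,\qquad (X,V)(0)=(x,v).$$
* $\int\langle v\rangle f\,dv\in L^\infty(0,T;L^1\cap L^q)$, and $u=e^{t\Delta}u_0-B(u,u)+DF$.

Such a pair solves (VNS) in the sense of distributions. Define $\theta\in(0,1)$ by $1/q=\theta+(1-\theta)/p$, and set
$$
\varepsilon=\|u_0\|_E+\Big(\iint|v|^2f_0\Big)^{\theta/2},\qquad \omega(t)=t^{-1/2}(1+t)^{-1}.
$$

**Theorem 1.** *There are $\varepsilon_0,C>0$, depending only on $p,q,\Lambda$, such that under (H1) or (H2), if $\varepsilon\le\varepsilon_0$, then (VNS) has a global solution. For all $t>0$,*
$$
\|u\|_{\mathcal X_\infty}+t\|\nabla u(t)\|_\infty\le C\varepsilon,\qquad \Big\|\int\langle v\rangle f(t)\,dv\Big\|_{L^1\cap L^p}\le C,\tag{1.4}
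$$
$$
k(t)+\|F(t)\|_{L^1\cap L^q}+W_1(f(t),\rho(t)\otimes\delta_{v=u(t)})\le C\varepsilon\,\omega(t).\tag{1.5}
$$
*If $U$ is the Koch–Tataru solution of the Navier–Stokes equations with datum $u_0$, then*
$$
\|u(t)-U(t)\|_r\le C\varepsilon\,t^{-\frac32(1-\frac1r)},\qquad 4/3\le r\le\infty .\tag{1.6}
$$
*On every $[0,T]$ the solution is unique among solutions with $\lim_{t\to0}\|u\|_{\mathcal X_t}\le1/(4C_*)$.*

**Corollary 2 (answer to Q1 and Q2).** *Assume (1.1). If $\|u_0\|_{\dot H^{1/2}}+\iint|v|^2f_0$ is small enough in terms of the norms in (1.1), then Theorem 1 applies. Moreover,*
$$
u\in C_b(\mathbb R_+;\dot H^{1/2})\cap L^2(\mathbb R_+;\dot H^{3/2}\cap L^\infty),\qquad \int\langle v\rangle^2f\,dv\in L^\infty(\mathbb R_+\times\mathbb R^3).
$$

Additional integrability, of any size, gives faster decay.

**Theorem 3.** *In Theorem 1, suppose also that $u_0\in L^2$ and $\|e^{t\Delta}u_0\|_2=O(t^{-\sigma/2})$ for some $\sigma\in[0,3/2]$. Then $u\in C_b(\mathbb R_+;L^2)$ and $E_0(t)+\int_0^tE_1=E_0(0)$. With $\beta=\frac\sigma2+\frac34$ and constants depending on the data, we have for $t\ge1$*
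$$
E_0\lesssim t^{-\sigma},\quad E_1\lesssim t^{-\sigma-1},\quad \|u\|_\infty\lesssim t^{-\beta},\quad k+W_1(f,\rho\otimes\delta_{v=u})\lesssim t^{-\beta-1}.
$$
*If $\sigma>1/2$, there is $\rho_\infty\in L^1\cap L^p$ with $W_1(\rho(t),\rho_\infty)\lesssim t^{1-\beta}$.*

*In particular, if $u_0\in L^1\cap L^2$, the last two rates in (1.2) improve to $t^{-5/2}$ and $t^{-1/2}$. If moreover $\iint vf_0\ne0$, then*
$$
\limsup_{t\to\infty}t^{5/2}W_1(f,\rho\otimes\delta_{v=u})>0,\qquad \liminf_{t\to\infty}t^{1/2}W_1(\rho(t),\rho_\infty)>0 .
$$

For $f_0=0$, Theorem 1 reduces to the theorem of [KT]. In the larger space $\dot B^{-1}_{\infty,\infty}$ the Navier–Stokes equations are ill posed [BP].

Theorem 1 contains solutions with $\int_1^\infty\|\nabla u\|_\infty dt=\infty$. Indeed, if $u_0\neq0$ is homogeneous of degree $-1$, then $U$ is self-similar, and (1.6) gives $\|\nabla u(t)\|_\infty\gtrsim1/t$ for large $t$. Our uniqueness statement concerns the class defined above. We do not claim uniqueness among all Leray solutions.

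### 1.3. Method

The proof has three main ingredients.

1. Since $\operatorname{div}u=0$, the compression of the particles is quadratic in $\nabla u$. Hence $\|\nabla u\|_\infty\le\delta/t$ suffices to bound the density at large times. This is a rigorous form of an effect found by formal expansion by Maxey [Ma]. We combine it with the change of variables of [HMM].
2. Near $t=0$ the flow need not be Lipschitz. As in Crippa and De Lellis [CDL], we isolate a set on which it is. We show that the exceptional velocities of size at least $A$ have measure $O(A^{-3})$.
3. We apply the higher energy identity of [LSZ, D1] only to the velocity generated during a time window of fixed length. This gives a contraction inequality for $k$ without smallness of the density.

## 2. Parabolic estimates

In Sections 2–5 we assume $\varepsilon\le1$, and implicit constants depend only on $p,q,\Lambda$. Constants $C_T$ may also depend on $T$, and are nondecreasing in $T$.

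The kernel $O_\tau=\tau^{-3/2}O_1(\cdot/\sqrt\tau)$ of $e^{\tau\Delta}\mathbb P$ satisfies $|\nabla^jO_\tau(x)|\lesssim(\sqrt\tau+|x|)^{-3-j}$; see [LR]. Together with the $L^a$ boundedness of $\mathbb P$ for $1<a<\infty$, this gives
$$
\|\nabla^je^{\tau\Delta}\mathbb Pg\|_b\lesssim\tau^{-\frac j2-\frac32(\frac1a-\frac1b)}\|g\|_a,\qquad1\le a\le b\le\infty,\tag{2.1}
$$
except when $j=0$ and $a=b\in\{1,\infty\}$.

Put $\alpha=\frac12(1-\frac3q)$ and $\nu=\alpha/2$, so that $\frac{1+\alpha}2+\frac3{2q}=1-\nu$. Write $|w|_0=\|w\|_\infty$, $|w|_1=\|\nabla w\|_\infty$ and $|w|_{1+\alpha}=[\nabla w]_{C^\alpha}$. The index $\kappa$ ranges over $\{0,1,1+\alpha\}$. Define
$$
\|u\|_{\mathcal Y_T}=\|u\|_{\mathcal X_T}+\sum_\kappa\sup_{t\le T}t^{\frac{1+\kappa}2}|u(t)|_\kappa,\qquad \|F\|_{\mathcal F_T}=\sup_{t\le T}\frac{\|F(t)\|_{L^1\cap L^q}}{\omega(t)} .
$$
Under (H2), we add to $\|u\|_{\mathcal Y_T}$ the two terms
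$$
\sup_{t\le\min(1,T)}t^{\frac12-\frac3{2q}}\|u(t)\|_q+\sup_{t/2\le s<t\le\min(1,T)}\frac{t\,\|u(t)-u(s)\|_\infty}{\sqrt{t-s}}.\tag{2.2}
$$

For $0\le\gamma<1$ and $0\le T<t$, the inequality $s\ge t(s-T)/(t-T)$ on $[T,t]$ gives
$$
\int_T^t(t-s)^{-\gamma}s^{-1/2}ds\le C_\gamma\, t^{-1/2}(t-T)^{1-\gamma}.\tag{2.3}
$$
The norm of the right side in $L^2(T,T+\tau)$ is at most $C_\gamma\tau^{1-\gamma}$.

**Lemma 2.1.** *In (a) and (b), extend $u$ and $F$ by zero for $t>T$.*

(a) *We have*
$$\|e^{t\Delta}u_0\|_{\mathcal Y_\infty}\lesssim\|u_0\|_E,\qquad\|B(u,u)\|_{\mathcal Y_\infty}\lesssim\|u\|^2_{\mathcal Y_T},\qquad\|DF\|_{\mathcal Y_\infty}\lesssim\|F\|_{\mathcal F_T}.$$

(b) *The field $h=e^{t\Delta}u_0-B(u,u)$ satisfies $\|h(t)-h(t')\|_\infty\lesssim(t-t')\,a(t)$ for $3t/4\le t'<t$, where*
$$
a(t):=t^{-1}\Big(\|h(t/2)\|_\infty+\|u\|_{\mathcal Y_T}\sup_{[t/2,t]}\|u\|_\infty\Big).\tag{2.4}
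$$

(c) *If $F=0$ on $(0,T]$, $T\ge0$ and $\tau\le1$, then $\|DF\|_{\mathcal Y_{T+\tau}}\le C_T\tau^\nu\|F\|_{\mathcal F_{T+\tau}}$.*

*Proof.* Let $G=u\otimes u$. The product rule and interpolation give $|G|_\kappa\lesssim|u|_0|u|_\kappa$. For $t'\ge t/2$,
$$
h(t')=e^{(t'-t/2)\Delta}h(t/2)-\int_{t/2}^{t'}e^{(t'-s)\Delta}\mathbb P\operatorname{div}G(s)\,ds.\tag{2.5}
$$
From (2.1) and $\|\Delta e^{\tau\Delta}G\|_\infty\lesssim\tau^{(\alpha-1)/2}|G|_{1+\alpha}$ we get
$$\|\Delta e^{\tau\Delta}\mathbb P\operatorname{div}G\|_\infty\lesssim\tau^{-1+\alpha/2}|G|_{1+\alpha}.$$
Integrating this between $\tau$ and $t$ gives, for $\tau\le t$,
$$\|e^{\tau\Delta}\mathbb P\operatorname{div}G\|_\infty\lesssim t^{-1/2}|G|_0+t^{\alpha/2}|G|_{1+\alpha}.$$
Subtract (2.5) at $t'$ from (2.5) at $t$. Use the first bound for $s<t'$ and the second for $t'<s<t$. This proves (b).

Formula (2.5) also gives
$$|h(t)|_\kappa\lesssim t^{-\kappa/2}\|h(t/2)\|_\infty+\sqrt t\sup_{[t/2,t]}|G|_\kappa .$$
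Taking $u=0$ or $u_0=0$ and using (1.3), we obtain the first two estimates of (a), except for the terms (2.2). The second of these terms is controlled by (b). For the first, $\sup_t t^{\frac12-\frac3{2q}}\|e^{t\Delta}u_0\|_q$ is an equivalent norm on $\dot B^{-1+3/q}_{q,\infty}$, and
$$\|B(u,u)(t)\|_q\lesssim\|u\|_{\mathcal Y_T}^2\int_0^t(t-s)^{-1/2}s^{-1+\frac3{2q}}ds .$$

For $z=DF$, (2.1) and interpolation give
$$
|z(t)|_\kappa\lesssim\int_0^t(t-s)^{-\kappa/2}\min\{(t-s)^{-\frac3{2q}},(t-s)^{-\frac32}\}\,\|F(s)\|_{L^1\cap L^q}\,ds.\tag{2.6}
$$
The singularity has order at most $1-\nu$. If $\|F\|_{\mathcal F_T}\le1$, the right side is $O(t^{\frac{1-\kappa}2-\frac3{2q}})$ for $t\le1$ and $O(t^{-3/2})$ for $t\ge1$. The second term of the $\mathcal X$ norm is at most $C\|z\|_{L^2_tL^\infty_x}$. Also $\|z(t)\|_q\lesssim\int_0^t\|F\|_q$, and
$$
\frac{\|z(t)-z(s)\|_\infty}{\sqrt{t-s}}\lesssim|z(s)|_1+\int_s^t(t-s')^{-\frac12-\frac3{2q}}\|F(s')\|_q\,ds' .
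$$
These bounds complete (a). Together with (2.3), they also give (c). ∎

## 3. A uniform bound on the density

In this section $u$ is any divergence-free Borel field with $\|u\|_{\mathcal Y_T}\le\delta$. The number $\delta\le1/48$ will be fixed in terms of $q$ only.

Let $(X,V)$ and $(X',V')$ be characteristics of $u$ and of another field $u'$, starting from the same point. Then $|X-X'|(t)\le t\sup_{[0,t]}|V-V'|$. The factor $t$ compensates for $\|\nabla u(t)\|_\infty\le\delta/t$, so Gronwall's lemma gives
$$
t^{-1}|X-X'|(t)+|V-V'|(t)\le2e^t\int_0^t\|u-u'\|_\infty\,ds.\tag{3.1}
$$
The second-order structure of the equation is used in a similar way in [Mi].

Thus the characteristics of $u$, which exist by Carathéodory's theorem, are unique. Between positive times the flow is a $C^1$ diffeomorphism. Backward characteristics extend to time $0$, locally uniformly, since $u\in L^1(0,T;L^\infty)$. Passing to the limit in Liouville's formula, we see that the image of $g\,dx\,dv$ under $X(t)$ has density
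$$
\Pi_tg(x)=e^{3t}\int g\big(X(0;t,x,v),V(0;t,x,v)\big)\,dv .
$$
Here $(X,V)(\cdot\,;t,x,v)$ passes through $(x,v)$ at time $t$. With $R(t)=V(t)-u(t,X(t))$, we have
$$\rho=\Pi_tf_0,\qquad F=\Pi_t(Rf_0),\qquad k=\|R\|_{L^2(\mu)}.$$
Moreover,
$$
V(t)=e^{-t}v+\int_0^te^{s-t}u(s,X(s))\,ds.\tag{3.2}
$$
Hence $\langle V\rangle\lesssim\langle v\rangle$ and $|R|\lesssim t^{-1/2}\langle v\rangle$.

**Proposition 3.1.** *If $\delta$ is small enough, then $\|\Pi_t(\langle v\rangle f_0)\|_{L^1\cap L^p}\lesssim1$ for all $t\le T$. Under (H2), for $j=1,2$,*
$$
\|\Pi_t(\langle v\rangle^jf_0)\|_\infty\lesssim\|\langle v\rangle^jf_0\|_{L^1_vL^\infty_x}+\|f_0\|_\infty.\tag{3.3}
$$

For the case (H2) we need a covering lemma. Set
$$\ell(s,x)=\sup_{y\ne x}\frac{|u(s,x)-u(s,y)|}{|x-y|}\le\frac\delta s .$$

**Lemma 3.2.** *Under (H2) there is $m>3$ with the following property. For $\tau\le\min(1,T)$ and $\lambda>0$, the set*
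$$\{x:\ \ell(s,x)>\lambda\delta/\tau\ \text{ for some }s\in[\tau/2,\tau]\}$$
*is covered by at most $C\lambda^{1-m}$ balls of radius $\sqrt\tau$. Consequently $\|\ell(s)\|_m\le C\delta s^{-1+\frac3{2m}}$ for $s\le\min(1,T)$. Here $m$ and $C$ depend only on $q$.*

*Proof.* The set is empty if $\lambda\ge2$. Put $w(s,y)=\delta^{-1}\sqrt\tau\,u(\tau s,\sqrt\tau y)$ for $s\in[\frac12,1]$. Then $w(s)$ is bounded in $C^{1,\alpha}\cap L^q$, and $\|w(s)-w(s')\|_\infty\le2|s-s'|^{1/2}$.

For $0<b\le1$, let $S_b=\{y:\sup_s|w(s,y)|>b\}$. Take a time grid of mesh $cb^2$, with $c$ small. For each $y\in S_b$ there is a grid time at which $|w|>b/2$ on the ball of centre $y$ and radius $cb$. By the $L^q$ bound, a $1$-separated subset of $S_b$ has at most $Cb^{-2}b^{-q-3}$ points. So the $2/b$-neighbourhood of $S_b$ is covered by $Cb^{-q-8}$ unit balls.

If $y$ lies outside this neighbourhood, then $|w|\le b$ within distance $2/b$ of $y$. By interpolation, $|\nabla w|\le Cb^{\alpha/(1+\alpha)}$ within distance $1$ of $y$. Treating the ranges $|y'-y|\le1$, $1<|y'-y|<2/b$ and $|y'-y|\ge2/b$ separately, we find
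$$|w(s,y')-w(s,y)|\le C'b^{\alpha/(1+\alpha)}|y'-y|\quad\text{for all }y',$$
where we may take $C'\ge2$. Choosing $b$ with $C'b^{\alpha/(1+\alpha)}=\lambda$ gives the covering, with $m-1=(q+8)(1+\alpha)/\alpha$. The $L^m$ bound follows by integrating the distribution function over $0<\lambda<2$. ∎

*Proof of Proposition 3.1.* The $L^1$ norm equals $\int\langle v\rangle d\mu\lesssim1$. For the $L^p$ norm, fix $t>0$ and $x$.

**Step 1: reduction to times at most $1$.** Suppose $t>1$. For $s\in[1,t]$, let
$$Y=D_vX(s;t,x,v),\qquad Z=D_vV(s;t,x,v),\qquad G=D_xu(s,X(s;t,x,v)).$$
Then $Y'=Z$, $Z'=-Z+GY$, $Y(t)=0$ and $Z(t)=I$. Also $|G|\le\delta/s$ and $\operatorname{tr}G=0$.

Go backward from $s=t$ as long as $Z$ is invertible and $Q=YZ^{-1}$ satisfies $|Q|\le2$. We have $Q'=I+Q-QGQ$, so
$$
Q(s)=-(1-e^{s-t})I+\widetilde Q(s),\qquad|\widetilde Q(s)|=\Big|\int_s^te^{s-s'}QGQ\,ds'\Big|\le\frac{4\delta}s .
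$$
Because $G$ is trace free,
$$
(\log\det Z)'=-3+\operatorname{tr}(GQ)=-3+\operatorname{tr}(G\widetilde Q),\qquad|\operatorname{tr}(G\widetilde Q)|\le\frac{12\delta^2}{s^2}.
$$
Thus $|Q|\le1+4\delta<2$ and $\det Z(s)\ge e^{3(t-s)-12\delta^2}$. By continuity, these bounds hold on all of $[1,t]$.

The map $v\mapsto\xi=V(1;t,x,v)$ is therefore a local diffeomorphism. It is proper, since $\xi-e^{t-1}v$ is bounded. By Hadamard's theorem it is a diffeomorphism of $\mathbb R^3$. Write $X(1;t,x,v)=\Phi(\xi)$, so that $D\Phi=Q(1)$.

If $t\le1$, set $\xi=v$ and $\Phi\equiv x$. In both cases, with $t_*=\min(t,1)$,
$$|D\Phi+cI|\le4\delta t_*\quad\text{for a constant }c\in[0,t_*].$$
Let $(X_\xi,V_\xi)$ be the characteristic through $(\Phi(\xi),\xi)$ at time $t_*$. Changing variables gives, for $g\ge0$,
$$
\Pi_tg(x)\le2e^3\int g(X_\xi(0),V_\xi(0))\,d\xi.\tag{3.4}
$$
For $0\le s\le t_*$,
$$
\begin{aligned}V_\xi(s)&=e^{t_*-s}\xi-\int_s^{t_*}e^{s'-s}u(s',X_\xi(s'))\,ds',\\
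X_\xi(s)&=\Phi(\xi)-(e^{t_*-s}-1)\xi+\int_s^{t_*}(e^{s'-s}-1)\,u(s',X_\xi(s'))\,ds'.\end{aligned}\tag{3.5}
$$
In particular,
$$|V_\xi(s)-e^{t_*-s}\xi|\le2e\delta\le1.\tag{3.6}$$

**Step 2: the case (H1).** By (3.4) and (3.6), $\Pi_t\mathbf 1_{\square_n}\lesssim1$. If $g\ge0$ is supported in $\square_n$ and $p<\infty$, Hölder's inequality gives $(\Pi_tg)^p\lesssim\Pi_t(g^p)$. Hence $\|\Pi_tg\|_p\lesssim\|g\|_p$, and this also holds for $p=\infty$. Apply it to $g=\langle v\rangle f_0\mathbf 1_{\square_n}$ and sum over $n$.

**Step 3: the case (H2), good velocities.** In (3.5) we have $e^{s'-s}-1\le2s'$. Therefore
$$
\big|X_\xi(s)-X_{\xi'}(s)+(c+e^{t_*-s}-1)(\xi-\xi')\big|\le4\delta t_*|\xi-\xi'|+2\delta\sup_{[0,t_*]}|X_\xi-X_{\xi'}| .
$$
Since $\delta\le1/48$, it follows that
$$
\sup_{[0,t_*]}|X_\xi-X_{\xi'}|\le4t_*|\xi-\xi'|,\qquad \inf_{[0,t_*/2]}|X_\xi-X_{\xi'}|\ge\tfrac14t_*|\xi-\xi'|.\tag{3.7}
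$$
Define
$$\mathcal G=\Big\{\xi:\ t_*\int_0^{t_*}\ell(s,X_\xi(s))\,ds\le\frac1{8e}\Big\}.$$
By (3.5) and (3.7), $|V_\xi(0)-V_{\xi'}(0)|\ge\frac12|\xi-\xi'|$ for $\xi,\xi'\in\mathcal G$. Choose the representative of $f_0$ so that $f_0(y,v)\le\|f_0(\cdot,v)\|_\infty\le\|f_0\|_\infty$ everywhere. Then
$$
\int_{\mathcal G}(\langle v\rangle^jf_0)(X_\xi(0),V_\xi(0))\,d\xi\le8\|\langle v\rangle^jf_0\|_{L^1_vL^\infty_x}.\tag{3.8}
$$

**Step 4: the case (H2), exceptional velocities.** Let $A\ge2$ and $|\xi|\ge A$. By (3.6), $V_\xi(s)\cdot\xi/|\xi|\ge A/2$ on $[0,t_*]$. So $X_\xi$ spends a time at most $4\sqrt\tau/A$ in any ball of radius $\sqrt\tau$. For $\tau\le t_*$, Lemma 3.2 with $\lambda=(A\sqrt\tau)^{-1/m}$ gives
$$
\int_{\tau/2}^\tau\ell(s,X_\xi(s))\,ds\le C\delta\Big(\lambda+\frac{\lambda^{1-m}}{A\sqrt\tau}\Big)=2C\delta(A\sqrt\tau)^{-1/m}.
$$
Put $s_A=\min(A^{-2},t_*/2)$. If $s_A<t_*/2$, sum this over $\tau=2^{-i}t_*\ge A^{-2}$, $i\ge0$. If $s_A=t_*/2$, use $\ell\le\delta/s$. In either case,
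$$\int_{s_A}^{t_*}\ell(s,X_\xi(s))\,ds\le C_q\delta .$$
Fix $\delta$ so that $C_q\delta\le1/(16e)$. Then every $\xi\notin\mathcal G$ with $|\xi|\ge A$ satisfies
$$t_*\int_0^{s_A}\ell(s,X_\xi(s))\,ds>\frac1{16e}.$$

By the lower bound in (3.7), $\|\ell(s,X_\xi(s))\|_{L^m_\xi}\lesssim t_*^{-3/m}\|\ell(s)\|_m$ for $s\le s_A$. The inequalities of Chebyshev and Minkowski now yield
$$
|\{\xi\notin\mathcal G:|\xi|\ge A\}|\lesssim t_*^{m-3}\Big(\int_0^{s_A}s^{-1+\frac3{2m}}ds\Big)^m\lesssim A^{-3}.
$$
Hence $\int_{\mathcal G^c}\langle\xi\rangle^2d\xi\lesssim1$. By (3.6), the set $\mathcal G^c$ contributes at most $C\|f_0\|_\infty$ to (3.4) when $g=\langle v\rangle^jf_0$. With (3.8), this proves (3.3). ∎

## 4. Decay of the drag force

From now on $\delta$ is fixed as in Proposition 3.1.

**Proposition 4.1.** *Let $(f,u)$ be a solution on $[0,T]$, $T<\infty$, with $\|u\|_{\mathcal Y_T}\le\delta$. Put $\eta=\varepsilon+\|u\|_{\mathcal Y_T}^2$. Then, uniformly in $T$,*
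$$
k(t)+\|DF(t)\|_\infty\lesssim\eta\,\omega(t),\qquad|R(t)|\lesssim e^{-t/2}|v|+\eta\,\omega(t),\qquad\|F\|_{\mathcal F_T}\lesssim\eta .
$$

*Proof.* Write $u=h+z$, where $z=DF$ and $h$ is as in Lemma 2.1. Then
$$\|h\|_{\mathcal Y_T}\lesssim\eta,\qquad\|u\cdot\nabla u(t)\|_\infty\le a(t)\lesssim\eta t^{-3/2}.$$
Let $\frac1r=\frac12+\frac1{2q}$ and $\gamma=\frac3{2r}<1$. Since $|F|^2\le\rho\,\Pi_t(|R|^2f_0)$, Proposition 3.1 gives
$$\|F\|_1+\|F\|_r\lesssim k.\tag{4.1}$$
Therefore
$$
\|z(t)\|_\infty\lesssim\int_0^t\min\{(t-s)^{-\gamma},(t-s)^{-3/2}\}\,k(s)\,ds.\tag{4.2}
$$
We already know from (3.2) that $k\lesssim t^{-1/2}$.

**Step 1: bounded times.** By (3.2), $k(t)\lesssim\eta+\|u(t)\|_\infty+\int_0^t\|u\|_\infty$. So for any $T_0$ and $t\le\min(T,T_0)$,
$$k(t)\le C_{T_0}\Big(\eta t^{-1/2}+\int_0^t(t-s)^{-\gamma}k(s)\,ds\Big).$$
The singular Gronwall lemma [He, §7.1] gives
$$k(t)\le C_{T_0}\,\eta\,\omega(t)\qquad(t\le\min(T,T_0)).\tag{4.3}$$

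**Step 2: a contraction inequality.** We claim that there is $L\ge1$, depending only on $p,q,\Lambda$, such that for $4L\le t\le T$,
$$
k(t)\le2^{-7}\sup_{[t/4,t]}k+C\sup_{[t/2,t]}a+Ct^{-5/2}\int_0^tk.\tag{4.4}
$$
Until $L$ is chosen, constants do not depend on it. Fix $t_1\in[4L,T]$. Let $t_0=t_1-2L\ge t_1/2$ and $\bar a=\sup_{[t_0,t_1]}a$. On $[t_0,t_1]$, split $z=y+\tilde z$, where
$$
y(t)=\int_{t_0}^te^{(t-s)\Delta}\mathbb PF\,ds,\qquad\tilde z(t)=\int_0^{t_0}e^{(t-s)\Delta}\mathbb PF\,ds .
$$
Along characteristics, $\dot R=-R-\frac d{dt}u(t,X)$ and $V=R+u(t,X)$. Hence
$$
\dot R=-R-R\cdot\nabla u(t,X)-\partial_ty(t,X)-\partial_t\tilde z(t,X)+\mathsf e,\qquad|\mathsf e|\lesssim\bar a.\tag{4.5}
$$
The term $\mathsf e$ collects $u\cdot\nabla u$ and the time variation of $h$, which Lemma 2.1(b) controls.

This identity holds in $L^2(dt\,d\mu)$. Only the chain rule for $y$ needs justification. Since $F\in L^\infty(t_0,t_1;L^2\cap L^3)$, parabolic maximal regularity gives $\partial_ty,\nabla^2y\in L^2_{t,x}\cap L^3_{t,x}$. By (2.6), $y$ is bounded in $C^{1,\alpha}$. Mollify $y$ in $x$. The mollified fields and their gradients converge uniformly. Their time derivatives converge in $L^3_{t,x}$, hence in $L^2(\rho\,dx\,dt)$, because $\rho\in L^\infty_tL^3_x$. Since $V\in L^\infty_tL^2(\mu)$, we can pass to the limit.

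The equation $\partial_ty-\Delta y=\mathbb PF$ gives
$$
\int R\cdot\partial_ty(t,X)\,d\mu=\int F\cdot\partial_ty\,dx=\|\partial_ty\|_2^2+\frac12\frac d{dt}\|\nabla y\|_2^2 .
$$
Set $H=k^2+\|\nabla y\|_2^2$ and $b=\|\sqrt\rho\,\partial_t\tilde z\|_2$. Multiply (4.5) by $R$ and integrate against $\mu$. Since $\|\nabla u\|_\infty\le1/4$ on $[t_0,t_1]$, we get
$$
H'+k^2\le C(\bar a^2+b^2),\qquad H(t_0)=k(t_0)^2.\tag{4.6}
$$

By (2.1) and (4.1),
$$\|\nabla y(t)\|_2\lesssim\int_{t_0}^t\min\{(t-s)^{-\frac12-\frac3{4q}},(t-s)^{-\frac54}\}\,k(s)\,ds .$$
This kernel is integrable on $\mathbb R_+$. Young's inequality and (4.6) thus give
$$
\int_{t_0}^{t_1}H\lesssim\int_{t_0}^{t_1}k^2\lesssim k(t_0)^2+L\bar a^2+\int_{t_0}^{t_1}b^2 .
$$
Now integrate (4.6) from $s$ to $t_1$ and average over $s\in[t_0+L,t_1]$. We obtain
$$
k(t_1)^2\lesssim\frac1L\Big(k(t_0)^2+\int_{t_0}^{t_1}b^2\Big)+\int_{t_0+L}^{t_1}b^2+L\bar a^2.\tag{4.7}
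$$

It remains to bound $b$. We have $\|\sqrt\rho\,g\|_2\lesssim\min(\|g\|_{r'},\|g\|_\infty)$, where $r'$ is conjugate to $r$ and $\frac1r-\frac1{r'}=\frac1q$. Since $\partial_t\tilde z=\Delta\tilde z$, (2.1) and (4.1) give
$$
\begin{aligned}b(t)&\lesssim\int_0^{t_0}\min\{(t-s)^{-1-\frac3{2q}},(t-s)^{-\frac52}\}\,k(s)\,ds\\
&\lesssim\psi(t-t_0)\sup_{[t_0/2,t_0]}k+t_0^{-5/2}\int_0^{t_0}k,\end{aligned}
$$
where $\psi(\tau)=\min(\tau^{-\frac3{2q}},\tau^{-\frac32})$. As $q>3$, we have $\psi\in L^2(\mathbb R_+)$. Also $\int_L^\infty\psi^2\le L^{-2}$. So (4.7) becomes
$$
k(t_1)\le CL^{-1/2}\sup_{[t_0/2,t_0]}k+CL^{1/2}\Big(\bar a+t_0^{-5/2}\int_0^{t_0}k\Big).
$$
Choosing $L$ with $CL^{-1/2}\le2^{-7}$ proves (4.4).

**Step 3: decay of $k$.** Let $K=\sup_{t\le T}k/\omega$, which is finite. We have $\omega(t/4)\le8\omega(t)$ and $\omega\in L^1(\mathbb R_+)$. So (4.4) gives
$$k(t)/\omega(t)\le K/16+C\eta+CK/t\qquad(4L\le t\le T).$$
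Choose $T_0\ge4L$ with $C/T_0\le1/4$, and use (4.3) for $t\le T_0$. This yields $K\lesssim\eta$. Then (4.2) gives $\|z(t)\|_\infty\lesssim\eta\,\omega(t)$.

**Step 4: pointwise bounds.** We now have $\|u(t)\|_\infty\lesssim\eta t^{-1/2}$. By (3.2),
$$|V|\le e^{-t}|v|+C\eta\langle t\rangle^{-1/2}.$$
This proves the bound on $R$ for $t\le1$. For $t\ge1$, the quantity $S=V-h(t,X)$ satisfies
$$
|\dot S+S|=\Big|z(t,X)-\frac d{dt}h(t,X)\Big|\lesssim\|z\|_\infty+a+|V|\,\|\nabla h\|_\infty\lesssim\eta t^{-3/2}+e^{-t}|v| .
$$
Integrating from time $1$ and using $R=S-z(t,X)$ gives the bound on $R$. Consequently
$$|F|\lesssim e^{-t/2}\Pi_t(|v|f_0)+\eta\,\omega\rho .$$
The function $\Pi_t(|v|f_0)$ is bounded in $L^p$, and its $L^1$ norm is at most $C(\iint|v|^2f_0)^{1/2}$. By interpolation, its $L^1\cap L^q$ norm is $O(\varepsilon)$. Thus $\|F\|_{\mathcal F_T}\lesssim\eta$. ∎

## 5. Proof of Theorem 1

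### 5.1. A difference estimate

As in [HMMM1], we compare two forces through their characteristics. Let $T\ge0$ and $\tau\le1$. Let $u,u'$ be divergence free, with $\mathcal Y_{T+\tau}$ norms at most $\delta$, and equal on $(0,T]$. Let $F,F'$ be the forces obtained by transporting $f_0$ with these fields, and put $d=\|u-u'\|_{\mathcal X_{T+\tau}}$. We claim that
$$
\|DF-DF'\|_{\mathcal X_{T+\tau}}\le C_T\tau^\nu d.\tag{5.1}
$$

By (3.1), the characteristics agree up to time $T$. For $T<s\le T+\tau$,
$$|X-X'|\le C_Td,\qquad|R-R'|\le C_Ts^{-1/2}d,\qquad|R'|\le C_Ts^{-1/2}\langle v\rangle .$$
For $0<\lambda\le1$,
$$
e^{\lambda\Delta}\mathbb P(F-F')(s,y)=\int\Big[O_\lambda(y-X)(R-R')+\big(O_\lambda(y-X)-O_\lambda(y-X')\big)R'\Big]d\mu .
$$
Any two points $y_1,y_2$ can be joined by a path of length $O(|y_1-y_2|)$ on which $|y|\ge\min(|y_1|,|y_2|)$. Hence, with $\Gamma_\lambda(y)=(\sqrt\lambda+|y|)^{-4}$,
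$$|O_\lambda(y_1)-O_\lambda(y_2)|\lesssim|y_1-y_2|\,\big(\Gamma_\lambda(y_1)+\Gamma_\lambda(y_2)\big).$$
We have $\|O_\lambda\|_{q'}+\|\Gamma_\lambda\|_{q'}\lesssim\lambda^{-\frac12-\frac3{2q}}$. By Proposition 3.1, the images of $\langle v\rangle\mu$ under $X$ and $X'$ are bounded in $L^q$. Therefore
$$
\|(DF-DF')(t)\|_\infty\le C_Td\int_T^t(t-s)^{-\frac12-\frac3{2q}}s^{-1/2}ds,
$$
and (2.3) gives (5.1).

No derivative of $u'$ was used. Thus (5.1) also holds when $(f',u')$ is any solution in the sense of §1.2, with a constant depending on that solution. In that case the required $L^q$ bound follows from the definition of a solution, since (3.2) gives $\langle v\rangle\le C\langle V'\rangle$ on bounded time intervals.

### 5.2. Existence

Let $0<\delta_1\le\min(\delta,1/(4C_*))$, to be fixed below. Suppose we have a solution on $[0,T]$ with velocity $u^*$, force $F^*$, and $\|u^*\|_{\mathcal Y_T}\le\delta_1$. We allow $T=0$, when nothing is assumed. Extend $u^*$ and $F^*$ by zero.

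For $\tau\le1$, let $\mathcal K$ be the set of divergence-free Borel fields $u$ with $\|u\|_{\mathcal Y_{T+\tau}}\le\delta_1$ and $u=u^*$ on $(0,T]$. It is complete for the $\mathcal X_{T+\tau}$ distance, by lower semicontinuity of the $\mathcal Y$ norm. For $u\in\mathcal K$, let $F[u]$ be the force obtained by transporting $f_0$ with $u$, and put
$$\Psi(u)=e^{t\Delta}u_0-B(u,u)+DF[u].$$

On $(0,T]$ we have $F[u]=F^*$ and $\Psi(u)=u^*$. Proposition 4.1 gives $\|F^*\|_{\mathcal F_T}\lesssim\varepsilon+\delta_1^2$. Proposition 3.1 gives $\|F[u](t)\|_{L^1\cap L^q}\lesssim t^{-1/2}$. Apply Lemma 2.1(a) to $u_0$, $u$ and $F^*$, and Lemma 2.1(c) to $F[u]-F^*$. We find
$$
\|\Psi(u)\|_{\mathcal Y_{T+\tau}}\le C_1(\varepsilon+\delta_1^2)+C_T\tau^\nu,
$$
where $C_1\ge1$ depends only on $p,q,\Lambda$.

Fix $\delta_1\le1/(4C_1)$ and $\varepsilon_0\le\delta_1/(4C_1)$. The first term is then at most $\delta_1/2$. The same estimate shows that $e^{t\Delta}u_0-B(u^*,u^*)+DF^*$ belongs to $\mathcal K$, so $\mathcal K$ is not empty. By (1.3) and (5.1),
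$$\|\Psi(u)-\Psi(u')\|_{\mathcal X_{T+\tau}}\le(\tfrac12+C_T\tau^\nu)\|u-u'\|_{\mathcal X_{T+\tau}}.$$
So $\Psi$ is a contraction of $\mathcal K$ as soon as $C_T\tau^\nu\le\delta_1/2$. Its fixed point extends the solution to $[0,T+\tau]$, with the same bound $\delta_1$. The step $\tau$ is bounded below when $T$ is bounded, so iteration gives a global solution.

Lemma 2.1 and Proposition 4.1 now give $\|u\|_{\mathcal Y_T}\le C_1(\varepsilon+\|u\|_{\mathcal Y_T}^2)$ for every $T$. Hence $\|u\|_{\mathcal Y_\infty}\le2C_1\varepsilon$. Estimates (1.4) and (1.5) follow from Propositions 3.1 and 4.1, together with
$$
W_1(f,\rho\otimes\delta_{v=u})\le\int|R|\,d\mu\le\|f_0\|_1^{1/2}k.\tag{5.2}
$$

### 5.3. Uniqueness

Let $(f',u')$ be another solution as in Theorem 1. Let $T\ge0$ be the largest time up to which it agrees with ours, and suppose it exists beyond $T$. Put $d=\|u-u'\|_{\mathcal X_{T+\tau}}$. For small $\tau$,
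$$\|B(u,u)-B(u',u')\|_{\mathcal X_{T+\tau}}\le\tfrac34d .$$
If $T=0$, this follows from (1.3) and the assumption on $\lim_{t\to0}\|u'\|_{\mathcal X_t}$. If $T>0$, both fields are bounded on $[T,T+\tau]$, and the left side is $O(\sqrt\tau\,d)$ by (2.1). With (5.1), we get $d=0$ for small $\tau$. By (3.1) the characteristics also agree, which contradicts the choice of $T$.

### 5.4. Comparison with the Navier–Stokes flow

We have $\|U\|_{\mathcal X_\infty}\lesssim\varepsilon$. The difference $w=u-U$ solves $w=DF-\mathcal Lw$, where $\mathcal Lw=B(w,u)+B(U,w)$. Set
$$[w]=\sup_{t>0}\big(t^{3/8}\|w(t)\|_{4/3}+t^{3/2}\|w(t)\|_\infty\big).$$
By (2.1),
$$
\|\mathcal Lw(t)\|_{4/3}\lesssim\varepsilon[w]\int_0^t(t-s)^{-1/2}s^{-7/8}ds,
$$
$$
\|\mathcal Lw(t)\|_\infty\lesssim\varepsilon[w]\Big(t^{-13/8}\int_0^{t/2}s^{-7/8}ds+t^{-2}\int_{t/2}^t(t-s)^{-1/2}ds\Big).
$$
So $\mathcal L$ has norm $O(\varepsilon)$ for $[\,\cdot\,]$, as it does on $\mathcal X_\infty$.

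Also $[DF]\lesssim\varepsilon$. This follows from Proposition 4.1 and from $\|DF(t)\|_{4/3}\lesssim\varepsilon\int_0^t(t-s)^{-3/8}\omega(s)\,ds$. After decreasing $\varepsilon_0$, the Neumann series $w=\sum_n(-\mathcal L)^nDF$ converges in both norms. Hence $[w]\lesssim\varepsilon$, and interpolation gives (1.6). ∎

## 6. Proofs of Corollary 2 and Theorem 3

Put $z=DF$ and $g=e^{t\Delta}u_0+z$, so that $u=g-B(u,u)$.

### 6.1. Proof of Corollary 2

Hypothesis (H2) holds with $q=4$, and (3.3) bounds the second moment. Let
$$\mathcal S=C_b(\mathbb R_+;\dot H^{1/2})\cap L^2(\mathbb R_+;\dot B^{3/2}_{2,1}).$$
We use two estimates from [D1, Proposition 5.1 and its proof]:
$$\|g\|_{\mathcal S}\lesssim\|u_0\|_{\dot H^{1/2}}+\|F\|_{L^{4/3}(\mathbb R_+;L^2)},\qquad\|B(w,w')\|_{\mathcal S}\lesssim\|w\|_{\mathcal S}\|w'\|_{\mathcal S}.$$
By (1.5), $\|F\|_{L^{4/3}L^2}\lesssim\varepsilon$. So the Picard iterates for $w=g-B(w,w)$ converge in $\mathcal S$. They also converge in $\mathcal X_\infty$, to $u$. Thus $u\in\mathcal S$, and we conclude because $\dot B^{3/2}_{2,1}\subset\dot H^{3/2}\cap L^\infty$. ∎

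### 6.2. Proof of Theorem 3

Implicit constants may now depend on the data. The operator norms that we need to be small depend only on (1.4).

**Decay of the fluid.** By (1.5), (2.1) and Proposition 4.1,
$$\|z\|_2\lesssim\langle t\rangle^{-3/4},\qquad\|\nabla z\|_2\lesssim\langle t\rangle^{-5/4},\qquad\|z\|_\infty\lesssim\omega(t).$$
Write $n_w(t)=\|w(t)\|_2+t^{3/4}\|w(t)\|_\infty$. Then $n_g\lesssim\langle t\rangle^{-\sigma/2}$.

By (1.4) and (2.1), splitting the time integral at $t/2$ as in §5.4, the map $w\mapsto B(u,w)$ has norm $O(\varepsilon)$ for $\sup_tn_w(t)$. The Neumann series for $u=g-B(u,u)$ therefore shows that $n_u$ is bounded.

Suppose $n_u\lesssim\langle t\rangle^{-c}$ with $0\le c<1/2$. For $t\ge1$, estimate $u\otimes u$ in $L^1$ on $(0,t/2)$, and in $L^2$ or $L^\infty$ on $(t/2,t)$. This gives
$$
n_{B(u,u)}(t)\lesssim t^{-5/4}\int_0^{t/2}n_u^2+t^{-1/4}\sup_{[t/2,t]}n_u^2\lesssim t^{-2c-1/4}.\tag{6.1}
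$$
So $c$ can be replaced by $\min(\sigma/2,2c+1/4)$. Starting from $c=0$, two iterations give $n_u\lesssim\langle t\rangle^{-\sigma/2}$.

For $h=u-z$, formula (2.5) then gives
$$
\|\nabla h(t)\|_2\lesssim t^{-1/2}\|h(t/2)\|_2+\sqrt t\sup_{[t/2,t]}\|u\|_2\|\nabla u\|_\infty\lesssim t^{-1/2}\langle t\rangle^{-\sigma/2}.
$$
The same bound follows for $\|\nabla u\|_2$.

**Decay of the particles.** For large $t$ we have $\|u\|_\infty+\|h\|_\infty\lesssim t^{-\beta}$. Hence $a(t)\lesssim t^{-\beta-1}$ by (2.4). Multiply (4.4) by $t^{\beta+1}$. Since $k\in L^1(\mathbb R_+)$, $\beta+1\le5/2$ and $2^{-7}4^{5/2}=1/4$, we obtain
$$\sup_{[1,T]}t^{\beta+1}k\le\tfrac14\sup_{[1,T]}t^{\beta+1}k+C$$
for every $T$. Thus $k\lesssim t^{-\beta-1}$, and $\|V\|_{L^2(\mu)}\lesssim k+\|u\|_\infty\lesssim t^{-\beta}$. With (5.2), this proves the four decay estimates.

If $\sigma>1/2$, then $\beta>1$. By (3.2), each trajectory $X(t)$ has a limit $X_\infty$. Let $\rho_\infty$ be the image of $\mu$ under $X_\infty$. Then
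$$W_1(\rho(t),\rho_\infty)\le\int_t^\infty\!\!\int|V|\,d\mu\,ds\lesssim t^{1-\beta},$$
and $\rho_\infty\in L^1\cap L^p$ by (1.4) and weak convergence.

**Energy equality.** On compact subintervals of $(0,\infty)$, the field $u$ is bounded in $H^1$, and $u\cdot\nabla u$ and $F$ are bounded in $L^2$. So $u$ is continuous in $L^2$ there, and
$$
\frac12\frac d{dt}\|u\|_2^2+\|\nabla u\|_2^2=\int R\cdot u(t,X)\,d\mu,\qquad\frac12\frac d{dt}\int|V|^2d\mu=-\int R\cdot V\,d\mu .
$$
Adding these gives $E_0'=-E_1$.

As $t\to0$, we have $V\to v$ in $L^2(\mu)$ and $g(t)\to u_0$ in $L^2$. For any $\phi\in L^2\cap L^\infty$,
$$
\|B(u,u)(t)\|_2\le\tfrac12\sup_{s\le t}\|u(s)-\phi\|_2+C\sqrt t\,\|\phi\|_\infty\sup_s\|u(s)\|_2 .
$$
Hence $\limsup_{t\to0}\|u(t)-u_0\|_2\le\|u_0-\phi\|_2$, which can be made arbitrarily small. So the energy equality holds from time $0$.

**Sharpness.** Let $u_0\in L^1\cap L^2$, so that $\sigma=\beta=3/2$. Put $J(t)=\int V\,d\mu$ and assume $J(0)\ne0$. We have $J'=-\int F\,dx$ and $J(t)\to0$. Therefore
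$$\int_0^\infty\!\!\int F\,dx\,dt=J(0).$$
By Fourier inversion, $O_1(0)=c_0I$ with $c_0=\frac23(4\pi)^{-3/2}$. As $t\to\infty$, the three parts of $u$ behave as follows, locally uniformly in $x$.

* An integrable divergence-free field has mean zero, so $t^{3/2}e^{t\Delta}u_0\to0$.
* The first inequality in (6.1), with $n_u\lesssim\langle t\rangle^{-3/4}$, gives $\|B(u,u)\|_\infty\lesssim t^{-2}$.
* The times $s>t/2$ contribute $O(t^{-5/2})$ to $z$, by the kernel bound in (4.2). Dominated convergence for $s<t/2$ then gives $t^{3/2}z\to c_0J(0)$.

So $t^{3/2}u\to c_0J(0)$ locally uniformly. This quantity is bounded for $t\ge1$, each trajectory is bounded, and $k\lesssim t^{-5/2}$. Dominated convergence gives
$$
t^{3/2}J(t)=t^{3/2}\int\big(u(t,X)+R\big)\,d\mu\longrightarrow c_0\|f_0\|_1J(0)\ne0.\tag{6.2}
$$
Testing $W_1$ with truncated linear functions of $v$ or of $x$, we get
$$
W_1(f,\rho\otimes\delta_{v=u})\ge|J'(t)|,\qquad W_1(\rho(t),\rho_\infty)\ge\Big|\int_t^\infty J(s)\,ds\Big| .
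$$
By (6.2), $J'$ is not $o(t^{-5/2})$, and $t^{1/2}\int_t^\infty J$ has a nonzero limit. This proves both lower bounds. ∎
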